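\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{metaquestion}{Meta-question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title[Central extensions of 2-orbifold groups: a short proof]{A short proof of Piwek's profinite rigidity theorem for central extensions of 2-orbifold groups}
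\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Piwek's theorem on when the central extensions of $\Z^n$ by a $2$-orbifold group are determined by their finite quotients. The Lefschetz formula and one relation in the abelianisation show that the profinite completion records a subgroup of a fixed abelian group, up to permuting cone points. The rest is Euclid's algorithm and a determinant. No group cohomology is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The finite quotients of a finitely generated group $G$ carry the same information as its profinite completion $\widehat G$ \cite{DFPR}. Comparing $G$ with all other residually finite groups by means of this invariant is usually out of reach, so one restricts the comparison.

\begin{metaquestion}
In a given class of finitely generated residually finite groups, does $\widehat G_1\cong\widehat G_2$ force $G_1\cong G_2$?
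\end{metaquestion}

For Fuchsian groups it does, by work of Bridson, Conder and Reid \cite{BCR}. For virtually cyclic groups it does not: Baumslag \cite{Baumslag} found counterexamples, which become isomorphic after multiplication by $\Z$. Hempel \cite{Hempel} found counterexamples among the groups of Seifert fibre spaces, and Wilkes \cite{Wilkes} showed that there are no others among closed orientable ones. Ma and Wang \cite{MW} studied Seifert manifolds of dimension four.

Piwek \cite{Piwek} treated central extensions
\[
0\to\Z^n\to G\to\Delta\to1
\]
with $n>1$ and $\Delta$ a $2$-orbifold group. The purpose of this article is to give a simpler proof of his results.

\subsection*{Results}

Throughout, an \emph{orbifold group} is an infinite fundamental group of a closed orientable $2$-orbifold. The theorems are lettered as in the arXiv version of \cite{Piwek}. The first explains why $n$ and $\Delta$ may be fixed.

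\begin{thmx}[Piwek]\label{thm:A}
For $i=1,2$, let $G_i$ be a central extension of $\Z^{n_i}$ by an orbifold group $\Delta_i$. An isomorphism $\widehat G_1\cong\widehat G_2$ can exist only if $n_1=n_2$ and $\Delta_1\cong\Delta_2$.
\end{thmx}

Let $\Delta$ have $m\ge0$ cone points, of orders $p_1,\dots,p_m$. Write $\delta_j$ for the greatest common divisor of the products $p_{i_1}\cdots p_{i_j}$ with $i_1<\dots<i_j$, so that $\delta_0=1$, and put $d_j=\delta_j/\delta_{j-1}$ for $1\le j\le m$. The main theorem is the following.

\begin{thmx}[Piwek]\label{thm:B}
Let $\Delta$ be an orbifold group and let $n>1$.
\begin{enumerate}
\item Suppose that $n>m$ or $d_{m-n+1}\in\{1,2,3,4,6\}$. Then any two central extensions of $\Z^n$ by $\Delta$ with isomorphic profinite completions are isomorphic groups.
\item Suppose that $n\le m$ and $d_{m-n+1}\notin\{1,2,3,4,6,12\}$. Then some two central extensions of $\Z^n$ by $\Delta$ have isomorphic profinite completions but are not isomorphic groups.
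\end{enumerate}
\end{thmx}

The proof identifies exactly what the completion remembers. Consider the abelian group
\[
A=\Big(\bigoplus_{i=0}^m\Z s_i\Big)\Big/\gen{s_0+p_is_i : 1\le i\le m}.
\]
The group $\Sigma=\{\sigma\in\Sym(m): p_{\sigma(i)}=p_i\text{ for all }i\}$ acts on $A$, fixing $s_0$ and sending $s_i$ to $s_{\sigma(i)}$. We shall see that the central extensions of $\Z^n$ by $\Delta$ are groups $G(u)$ indexed by tuples $u\in A^n$. Let $\gen u\le A$ be the subgroup generated by the entries of $u$.

\begin{thmx}\label{thm:C}
For $n\ge1$ and $u,u'\in A^n$ the following are equivalent.
\begin{enumerate}
\item $\widehat{G(u)}\cong\widehat{G(u')}$.
\item $\gen{u'}=\sigma\gen u$ for some $\sigma\in\Sigma$.
\item $G(u)\times\Z\cong G(u')\times\Z$.
\end{enumerate}
\end{thmx}

The implication $(1)\Rightarrow(3)$ for $n>1$ is Piwek's Theorem C.

The proof in \cite{Piwek}, following \cite{Wilkes}, computes the second cohomology of $\Delta$ and $\widehat\Delta$ together with the actions of their automorphism groups. It relies on goodness in the sense of Serre, a partial free resolution, an explicit Hopf formula, the description of torsion in $\widehat\Delta$ from \cite{BCR,Wilkes}, and Anderson's theorem on centres \cite{Anderson}. We need none of these. Our argument has three steps.
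\begin{itemize}
\item Counting fixed points on finite covers shows that $\widehat\Delta$ is centreless unless $\Delta\cong\Z^2$, and that its automorphisms permute the cone subgroups up to conjugacy.
\item Abelianising a single relation then shows that the completion of $G(u)$ determines $\gen u$ up to $\Sigma$.
\item Euclid's algorithm compares the generating tuples of $\gen u$.
\end{itemize}

Several ingredients are borrowed. The parametrisation by $A^n$, the Euler map, and the use of a determinant to separate extensions come from \cite{Piwek}. Proposition~\ref{prop:correspondence} is a form of his matrix correspondence, which goes back to \cite{Wilkes} for $n=1$. The conclusions of Propositions~\ref{prop:centre} and~\ref{prop:cones} are known from \cite{Anderson,BCR,Wilkes,Piwek}. Relating fixed points on a surface to traces on its homology is classical \cite{Macbeath,Broughton}, and deducing triviality of a profinite centre from the homology of covers is a familiar device in anabelian geometry. Lemma~\ref{lem:nielsen} is the normal form for Nielsen equivalence in abelian groups \cite{DG,Oancea,Guyot}. Everything we need from these sources is proved below.

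\subsection*{Structure of this article}

Section~\ref{sec:background} contains the fixed point count and describes the extensions by presentations. Section~\ref{sec:correspondence} translates isomorphisms into equations between tuples, and Section~\ref{sec:using} studies those equations. Section~\ref{sec:results} deduces the theorems, and ends with examples showing that both behaviours occur when $d_{m-n+1}=12$.

\section{Background}\label{sec:background}

\subsection{Profinite completions}

Maps between profinite groups are continuous, and their abelianisations are taken topologically. We use the following basic facts \cite[Chapter 3]{RZ}, for a finitely generated group $G$.

The closure in $\widehat G$ of a finite-index subgroup is the completion of that subgroup. For $N\triangleleft G$ we have $\widehat G/\overline N=\widehat{G/N}$. The abelianisation of $\widehat G$ is $G^{\ab}\otimes\Zh$, and it determines $G^{\ab}$ up to isomorphism. If $G$ is abelian and $B\le G$, then $(B\otimes\Zh)\cap G=B$. Finally, $\Zh$ is torsion-free, and $\Zh^\times\to(\Z/e)^\times$ is onto for every $e\ge1$.

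\subsection{$2$-orbifold groups}

An orbifold group $\Delta$ of genus $g$ has generators $x_1,y_1,\dots,x_g,y_g,a_1,\dots,a_m$ and relators
\begin{equation}\label{eq:relators}
r_0=[x_1,y_1]\cdots[x_g,y_g]\,a_1\cdots a_m,\qquad r_i=a_i^{p_i}\quad(1\le i\le m).
\end{equation}
It is a discrete cocompact group of orientation-preserving isometries of a plane $X$, either Euclidean or hyperbolic \cite[\S\S1--2]{Scott}. The points of $X$ with non-trivial stabiliser form $m$ orbits $O_1,\dots,O_m$, and $O_i$ contains a point whose stabiliser is $\gen{a_i}\cong\Z/p_i$. If $X$ is Euclidean, the translations in $\Delta$ form a subgroup $\Z^2$ of finite index. Being finitely generated and linear, $\Delta$ is residually finite and virtually torsion-free.

\subsubsection{Counting fixed points}

Call an open normal subgroup $U\triangleleft\widehat\Delta$ \emph{small} if $\Pi=U\cap\Delta$ is torsion-free. The small subgroups form a neighbourhood basis at $1$. For such a $U$, the finite group $Q=\widehat\Delta/U=\Delta/\Pi$ acts faithfully on the closed orientable surface $S=\Pi\backslash X$. The points of $S$ with non-trivial stabiliser form the $Q$-set
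\[
Y=\bigsqcup_{i=1}^m Q/\gen{a_i}.
\]
The group $Q$ also acts by conjugation on $U^{\ab}$, which as a $Q$-module is $H_1(S;\Z)\otimes\Zh$.

\begin{lemma}\label{lem:lefschetz}
Each $\gamma\in Q\smallsetminus\{1\}$ fixes exactly $2-\tr(\gamma\mid U^{\ab})$ points of $Y$.
\end{lemma}

\begin{proof}
All fixed points of $\gamma$ on $S$ lie in $Y$. Near each of them $\gamma$ is a non-trivial rotation, so each has index $1$. By the Lefschetz fixed point formula their number is the alternating sum of the traces of $\gamma$ on $H_*(S;\Z)$. The traces on $H_0$ and $H_2$ are both $1$.
\end{proof}

The expression in the lemma depends only on $\widehat\Delta$, $U$ and $\gamma$. This gives both of the facts about $\widehat\Delta$ that we need.

\subsubsection{Centres}

\begin{proposition}\label{prop:centre}
If $\Delta\not\cong\Z^2$, then $\widehat\Delta$, and hence also $\Delta$, has trivial centre.
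\end{proposition}

\begin{proof}
Suppose that $X$ is hyperbolic and that $z\ne1$ is central in $\widehat\Delta$. Choose a small $U$ with $z\notin U$. The surface $S$ has genus $h\ge2$ and $z$ acts trivially on $U^{\ab}$. By Lemma~\ref{lem:lefschetz}, $z$ has $2-2h<0$ fixed points, which is absurd.

Suppose that $X$ is Euclidean, with translation subgroup $T\ne\Delta$. An element of $\widehat\Delta\smallsetminus\widehat T$ acts on $\widehat T=\Zh^2$ by the integer matrix $\rho$ of a non-trivial rotation. As $\det(\rho-1)$ is a non-zero integer, $\rho$ fixes no non-zero vector. So no element outside $\widehat T$ commutes with a non-trivial element of $\widehat T$, and the centre is trivial.
\end{proof}

\subsubsection{Cone points}

\begin{proposition}\label{prop:cones}
Let $\theta\colon\widehat\Delta\to\widehat{\Delta'}$ be an isomorphism, where $\Delta'$ is an orbifold group with cone generators $a'_1,\dots,a'_{m'}$. Then $m=m'$, and there is $\sigma\in\Sym(m)$ such that $\theta\gen{a_i}$ is conjugate to $\gen{a'_{\sigma(i)}}$ for every $i$.
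\end{proposition}

\begin{proof}
Choose $U$ so that $U$ and $\theta(U)$ are both small, and use $\theta$ to identify the two quotients with one group $Q$. We obtain two $Q$-sets $Y$ and $Y'$ whose stabilisers are non-trivial and cyclic. By Lemma~\ref{lem:lefschetz}, each $\gamma\ne1$ fixes equally many points of $Y$ and of $Y'$.

It follows that $Y\cong Y'$. Indeed, let $\gen\gamma$ have the largest order among all stabilisers occurring in either set. Then $\gamma$ also fixes a point of the other set, and by maximality the stabiliser of that point is exactly $\gen\gamma$. Remove the orbit $Q/\gen\gamma$ from both sets and repeat.

Hence $m=m'$, and there are $\sigma\in\Sym(m)$ and $h_1,\dots,h_m\in\widehat{\Delta'}$ with
\[
\theta\gen{a_i}=h_i\gen{a'_{\sigma(i)}}h_i^{-1}\quad\text{modulo }\theta(U),\text{ for all }i.
\]
The set of such $(\sigma,h_1,\dots,h_m)$ is closed and non-empty, and shrinks with $U$. By compactness one choice works for every $U$.
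\end{proof}

\subsection{Central extensions}

We write $\Z^n$ additively. For $v=(v_0,\dots,v_m)$ with $v_i\in\Z^n$, define
\[
G(v)=\big\langle\,\Z^n,\ x_j,\ y_j,\ a_i\ \big|\ \Z^n\text{ central},\ r_i=v_i\text{ for }0\le i\le m\,\big\rangle.
\]

\begin{lemma}\label{lem:presentation}
Up to isomorphism, the groups $G(v)$ are precisely the central extensions of $\Z^n$ by $\Delta$.
\end{lemma}

\begin{proof}
Given a central extension $G$, lift the generators of $\Delta$ and let $v_i$ be the value of $r_i$ on the lifts. The resulting map $G(v)\to G$ is the identity on $\Z^n$ and on $\Delta$, so it is an isomorphism.

Conversely, we must show that $\Z^n$ embeds in every $G(v)$. Remove from $X$ the orbits $O_1,\dots,O_m$ and one further orbit $O_0$. The quotient of what remains is a surface with $m+1$ punctures, whose fundamental group is the free group $F$ on the $x_j,y_j,a_i$. The punctured plane has fundamental group $R=\ker(F\to\Delta)$, and $r_i$ represents a loop going once round a single point of $O_i$.

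The sum of the winding numbers about the points of $O_i$ is therefore a homomorphism $R\to\Z$ which is $\pm1$ on $r_i$ and $0$ on the other relators. It is invariant under conjugation by $F$, because $\Delta$ preserves $O_i$ and the orientation. So there is an $F$-invariant homomorphism $f\colon R\to\Z^n$ with $f(r_i)=v_i$ for all $i$. Now $G(v)$ is the quotient of $\Z^n\times F$ by the normal subgroup $\{(-f(r),r):r\in R\}$, which meets $\Z^n$ trivially.
\end{proof}

\begin{lemma}\label{lem:kernel}
The closure of $\Z^n$ in $\widehat{G(v)}$ is $\Zh^n$, and the quotient by it is $\widehat\Delta$. If $\Delta\not\cong\Z^2$, then $G(v)$ and $\widehat{G(v)}$ have centres $\Z^n$ and $\Zh^n$.
\end{lemma}

\begin{proof}
For each $N\ge1$ we need a finite-index subgroup of $G(v)$ meeting $\Z^n$ in $N\Z^n$. Passing to the preimage of a surface subgroup of finite index, we may assume that $m=0$ and $g\ge1$. Make $(\Z/N)^n\times(\Z/N)^2$ a group by
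\[
(z,\alpha,\beta)(z',\alpha',\beta')=(z+z'+\alpha\beta'v_0,\ \alpha+\alpha',\ \beta+\beta').
\]
Send $z\in\Z^n$ to $(z,0,0)$, $x_1$ to $(0,1,0)$, $y_1$ to $(0,0,1)$, and the other generators to the identity. This respects the relations, and the kernel is the required subgroup. The statement about centres follows from Proposition~\ref{prop:centre}.
\end{proof}

\section{Tuple correspondence}\label{sec:correspondence}

Fix $\Delta$ and $n\ge1$. To $v$ we attach the tuple
\[
u=\sum_{i=0}^m v_i\otimes s_i\ \in\ \Z^n\otimes A=A^n,
\]
and likewise $u'$ to $v'$. Every tuple arises in this way. Let $\widehat A=A\otimes\Zh$. The groups $\GL_n(\Z)$ and $\GL_n(\Zh)$ act on $A^n$ and $\widehat A^n$ by taking linear combinations of the entries, and these actions commute with that of $\Sigma$. By the definition of $A$, the equation $\Phi u=u'$ says that
\begin{equation}\label{eq:equal}
\Phi v_0=v'_0+\sum_{i=1}^m w_i,\qquad \Phi v_i=v'_i+p_iw_i\quad(1\le i\le m)
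\end{equation}
for some vectors $w_i$, in $\Z^n$ or $\Zh^n$ respectively.

\begin{proposition}[Tuple correspondence]\label{prop:correspondence}
Let $G=G(v)$ and $G'=G(v')$.
\begin{enumerate}
\item Suppose that $u'=\sigma\Phi u$ with $\sigma\in\Sigma$. If $\Phi\in\GL_n(\Z)$, then $G\cong G'$. If $\Phi\in\GL_n(\Zh)$, then $\widehat G\cong\widehat{G'}$.
\item Suppose that $\Delta\not\cong\Z^2$. Let $\theta\colon\widehat G\to\widehat{G'}$ be an isomorphism, and let $\Phi\in\GL_n(\Zh)$ be its restriction to the centres. Then $\sigma\Phi u=\lambda u'$ for some $\sigma\in\Sigma$ and $\lambda\in\Zh$.
\end{enumerate}
\end{proposition}

In particular, up to isomorphism $G(v)$ depends only on $u$, and we denote it by $G(u)$.

\begin{proof}[Proof of part (1)]
Replacing the generators $a_i,a_{i+1}$ by $a_ia_{i+1}a_i^{-1},a_i$ preserves their product, and interchanges the pairs $(p_i,v_i)$ and $(p_{i+1},v_{i+1})$ in the presentation. So these pairs may be reordered at will, and we may assume that $\sigma=1$. By \eqref{eq:equal}, the assignment
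\[
z\mapsto\Phi z\ \ (z\in\Z^n),\qquad x_j\mapsto x_j,\qquad y_j\mapsto y_j,\qquad a_i\mapsto w_ia_i
\]
respects the relations. It defines a homomorphism $G\to G'$ in the first case, and $\widehat G\to\widehat{G'}$ in the second. The same construction with $\Phi^{-1}$ and $-\Phi^{-1}w_i$ gives the inverse.
\end{proof}

\begin{proof}[Proof of part (2)]
By Lemma~\ref{lem:kernel}, $\theta$ induces an automorphism of $\widehat\Delta$. Proposition~\ref{prop:cones} provides a permutation $\tau$ such that $\theta(a_i)$ is conjugate to $z_ia_{\tau(i)}^{k_i}$, with $z_i\in\Zh^n$ and $k_i\in\Z$. Conjugate subgroups have equal orders, so $\tau\in\Sigma$. Taking $p_i$-th powers gives
\begin{equation}\label{eq:powers}
\Phi v_i=p_iz_i+k_iv'_{\tau(i)}.
\end{equation}

The abelianisation of $\widehat{G'}$ is the direct sum of $\Zh^n$ and the free $\Zh$-module on the $x_j,y_j,a_i$, modulo the span of the elements $\sum_ia_i-v'_0$ and $p_ia_i-v'_i$. Apply $\theta$ to the relation $r_0=v_0$ and abelianise. We find $\lambda,\mu_i\in\Zh$ such that, in this direct sum,
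\[
\sum_i\big(z_i+k_ia_{\tau(i)}\big)-\Phi v_0
=\lambda\Big(\sum_ia_i-v'_0\Big)+\sum_i\mu_i\big(p_ia_{\tau(i)}-v'_{\tau(i)}\big).
\]
The coefficients of $a_{\tau(i)}$ give $k_i=\lambda+\mu_ip_i$. Put $w_i=z_i+\mu_iv'_{\tau(i)}$. Then the component in $\Zh^n$ and equation \eqref{eq:powers} become
\[
\Phi v_0=\lambda v'_0+\sum_iw_i,\qquad \Phi v_i=\lambda v'_{\tau(i)}+p_iw_i.
\]
These equations say that $\Phi u=\lambda\tau^{-1}u'$, so we take $\sigma=\tau$.
\end{proof}

\begin{corollary}\label{cor:span}
If $\widehat{G(u)}\cong\widehat{G(u')}$, then $\gen{u'}=\sigma\gen u$ for some $\sigma\in\Sigma$.
\end{corollary}

\begin{proof}
If $\Delta\cong\Z^2$, then $A=\Z$ and $\gen u=c\Z$ with $c\ge0$. The completion determines $G(u)^{\ab}\cong\Z^{n+1}\oplus\Z/c$, and hence $c$.

Otherwise $\sigma u=\lambda\Phi^{-1}u'$ by Proposition~\ref{prop:correspondence}(2), so
\[
\sigma\gen u\subseteq(\gen{u'}\otimes\Zh)\cap A=\gen{u'}.
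\]
By symmetry $\sigma'\gen{u'}\subseteq\gen u$ for some $\sigma'\in\Sigma$. Since $\sigma\sigma'$ has finite order, both inclusions are equalities.
\end{proof}

\section{Using the tuple correspondence}\label{sec:using}

\subsection{The structure of $A$}

The exponent of a prime in $\delta_j$ is the sum of its $j$ smallest exponents in $p_1,\dots,p_m$. Thus its exponents in $d_1,\dots,d_m$ are its exponents in the $p_i$, arranged in non-decreasing order. In particular $d_j\mid d_{j+1}$, and a prime power divides $d_{m-n+1}$ exactly when it divides at least $n$ of the $p_i$.

Consider the $(m+1)\times m$ relation matrix of $A$. Up to sign, its non-zero $j\times j$ minors are the products of $j-1$ or of $j$ of the $p_i$. Their greatest common divisor is $\delta_{j-1}$, so the Smith normal form gives
\begin{equation}\label{eq:A}
A\cong\Z\oplus\Z/d_1\oplus\dots\oplus\Z/d_{m-1},
\end{equation}
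which is to be read as $\Z$ when $m\le1$.

\subsection{Tuples with the same span}

An abelian group $B$ generated by $n$ elements can be written as
\begin{equation}\label{eq:B}
B=\gen{b_1}\oplus\dots\oplus\gen{b_n},\qquad\gen{b_i}\cong\Z/e_i,\qquad e_1\mid e_2\mid\dots\mid e_n,
\end{equation}
where the values $e_i=1$ and $e_i=0$ are allowed.

\begin{lemma}\label{lem:nielsen}
Every generating $n$-tuple of $B$ is carried by $\GL_n(\Z)$ to $(kb_1,b_2,\dots,b_n)$, for some integer $k$ coprime to $e_1$.
\end{lemma}

\begin{proof}
This is clear for $n=1$, so let $n>1$. Euclid's algorithm brings the $b_n$-coordinates of the entries to $(0,\dots,0,c)$, where $c$ must be a unit modulo $e_n$. Adding a multiple of the last entry to the first makes the first coordinate $1$. A subtraction and a swap then give $(0,\dots,0,1)$.

The first $n-1$ entries now lie in $B'=\gen{b_1,\dots,b_{n-1}}$. They generate it: when an element of $B'$ is written in terms of all $n$ entries, the coefficient of the last is a multiple of $e_n$, and $e_nB=0$. We can therefore use them to change the last entry to $b_n$. Now apply induction to $B'$.
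\end{proof}

\begin{corollary}\label{cor:same}
Suppose that $u,u'\in A^n$ generate the same subgroup $B$. Then $u'=\Phi u$ for some $\Phi\in\GL_n(\Zh)$. If $e_1\in\{1,2,3,4,6\}$, we may take $\Phi\in\GL_n(\Z)$.
\end{corollary}

\begin{proof}
In Lemma~\ref{lem:nielsen} we have $kb_1=\kappa b_1$ for some $\kappa\in\Zh^\times$. If $e_1\in\{0,1,2,3,4,6\}$, we may take $\kappa=\pm1$. So both tuples lie in the orbit of $(b_1,\dots,b_n)$.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $n>1$. Put $d=d_{m-n+1}$ if $n\le m$, and $d=1$ if $n>m$. If $B\le A$ is as in \eqref{eq:B}, then $e_1\mid d$.
\end{lemma}

\begin{proof}
By \eqref{eq:A}, the abelian group $dA$ can be generated by $n-1$ elements, and therefore so can its subgroup $dB$. But $B$ maps onto $(\Z/e_1)^n$, so $dB$ maps onto $(d\cdot\Z/e_1)^n$. This group needs $n$ generators unless $e_1\mid d$.
\end{proof}

\subsection{Non-isomorphic extensions with the same completion}

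\begin{proposition}\label{prop:examples}
Let $n>1$, and suppose that a positive integer $q\notin\{1,2,3,4,6\}$ divides at least $n$ of the $p_i$. Then there are $u,u'\in A^n$ with $\widehat{G(u)}\cong\widehat{G(u')}$ and $G(u)\not\cong G(u')$.
\end{proposition}

\begin{proof}
Number the cone points so that $q$ divides exactly $p_1,\dots,p_l$, where $l\ge n$. Let $c=\gcd(p_1,p_2)$ and
\[
t=\frac{p_1}{c}s_1-\frac{p_2}{c}s_2.
\]
Then $ct=0$. The two coefficients are coprime, so some matrix in $\GL_n(\Z)$ carries $(s_1,\dots,s_n)$ to a tuple $u=(t,u_2,\dots,u_n)$. The hypothesis on $q$ lets us choose $\kappa\in\Zh^\times$ with $\kappa\not\equiv\pm1\pmod q$. As $t$ has finite order, the tuple
\[
u'=\diag(\kappa,1,\dots,1)\,u=(\kappa t,u_2,\dots,u_n)
\]
lies in $A^n$. The completions are isomorphic by Proposition~\ref{prop:correspondence}(1).

Suppose that $G(u)\cong G(u')$. Note that $\Delta\not\cong\Z^2$, since $m>0$. The isomorphism preserves the centre $\Z^n$, so Proposition~\ref{prop:correspondence}(2) gives
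\[
\sigma\Phi u=\lambda u'\qquad\text{with }\sigma\in\Sigma,\ \Phi\in\GL_n(\Z),\ \lambda\in\Zh.
\]

We first show that $\lambda=\pm1$. Put $P=p_1\cdots p_m$. The \emph{Euler map} $E\colon A\to\Z$, given by $s_0\mapsto-P$ and $s_i\mapsto P/p_i$, is $\Sigma$-invariant and kills $t$. Applied entrywise, it sends $u$ and $u'$ to the same non-zero vector of $\Z^n$. Dividing that vector by the greatest common divisor of its entries gives a primitive $w\in\Z^n$ with $\Phi w=\lambda w$. Since $w$ and $\Phi w$ are both primitive integer vectors, $\lambda$ is an integer and equals $\pm1$. Absorbing the sign into $\Phi$, we have $u'=\sigma\Phi u$.

Now map $A$ to $(\Z/q)^l$ by sending $s_1,\dots,s_l$ to the standard basis and the other generators to $0$. A tuple in $A^n$ becomes an $n\times l$ matrix, on which $\GL_n(\Z)$ acts by row operations and $\Sigma$ by permuting columns. Neither action changes the set of $n\times n$ minors, taken up to sign. All minors of $(s_1,\dots,s_n)$ lie in $\{0,\pm1\}$, so the same holds for $u$ and for $\sigma\Phi u$. But the minor of $u'$ on the first $n$ columns is $\pm\kappa$, a contradiction.
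\end{proof}

\section{Distinguishing the extensions by their finite quotients}\label{sec:results}

\subsection{Recovering the kernel and the quotient}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\widehat G_1\cong\widehat G_2$, and suppose first that neither $\Delta_i$ is $\Z^2$. By Lemma~\ref{lem:kernel}, $\Zh^{n_1}\cong\Zh^{n_2}$ and $\widehat\Delta_1\cong\widehat\Delta_2$. So $n_1=n_2$. The cone orders agree by Proposition~\ref{prop:cones}, and the genera agree because $\Delta_i^{\ab}$ has rank twice the genus. Hence $\Delta_1\cong\Delta_2$.

If instead $\Delta_1\cong\Z^2$, say, then $\widehat G_1$ is nilpotent. So $\widehat\Delta_2$ is nilpotent and has non-trivial centre, and $\Delta_2\cong\Z^2$ by Proposition~\ref{prop:centre}. The rank of $G_i^{\ab}$ is then $n_i+2$ if $\widehat G_i$ is abelian, and $n_i+1$ if it is not. Again $n_1=n_2$.
\end{proof}

\subsection{Extensions with a fixed kernel and quotient}

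\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) By Lemma~\ref{lem:presentation}, the two extensions are of the form $G(u)$ and $G(u')$. By Corollary~\ref{cor:span}, $\sigma u$ and $u'$ generate the same subgroup $B$ for some $\sigma\in\Sigma$. Lemma~\ref{lem:bound} gives $e_1\in\{1,2,3,4,6\}$, since this set is closed under taking divisors. By Corollary~\ref{cor:same}, $u'=\Phi\sigma u$ with $\Phi\in\GL_n(\Z)$. So $G(u)\cong G(u')$ by Proposition~\ref{prop:correspondence}(1).

(2) The hypothesis says that $d_{m-n+1}$ does not divide $12$. It is therefore divisible by a prime power $q$ that does not divide $12$. This $q$ divides at least $n$ of the $p_i$, and Proposition~\ref{prop:examples} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Corollary~\ref{cor:span} gives $(1)\Rightarrow(2)$. The converse follows from Corollary~\ref{cor:same} and Proposition~\ref{prop:correspondence}(1).

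Appending a zero to $u$ replaces $G(u)$ by $G(u)\times\Z$ and does not change $\gen u$. So Corollary~\ref{cor:span} also gives $(3)\Rightarrow(2)$. Finally, if (2) holds, then the $(n+1)$-tuples $(\sigma u,0)$ and $(u',0)$ generate the same subgroup. That subgroup needs only $n$ generators, so its decomposition \eqref{eq:B} into $n+1$ summands has $e_1=1$. Corollary~\ref{cor:same} and Proposition~\ref{prop:correspondence}(1) give (3).
\end{proof}

\begin{remark}
Theorem~\ref{thm:B} makes no claim when $d_{m-n+1}=12$, and Piwek notes that permutations of the cone points can interfere in this case. In fact both behaviours occur, already for $n=2$.

For cone orders $(12,12,12)$, rigidity fails by Proposition~\ref{prop:examples} with $q=12$.

For cone orders $(3,3,4,4)$, rigidity holds. Here $A\cong\Z\oplus\Z/12$, with torsion generated by $t=(s_1-s_2)+(s_3-s_4)$. The proof of Theorem~\ref{thm:B}(1) applies unless $e_1=12$, in which case $B=\gen t\oplus\gen b$ for some $b$ of infinite order. By Lemma~\ref{lem:nielsen}, every generating pair of $B$ lies in the $\GL_2(\Z)$-orbit of $(t,b)$ or of $(5t,b)$. The transposition $(1\,2)\in\Sigma$ sends $t$ to $5t$ and changes $b$ by a multiple of $t$, so it takes the first orbit to the second.
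\end{remark}

\end{document}
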